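\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\Ocal{{\mathcal O}}
\def\I{{\rm I}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Halphen pencils and rational points]{Halphen pencils and rational
points on del Pezzo surfaces of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05, 14J26, 14J27, 14M20}

\begin{abstract}
Let $S$ be a del Pezzo surface of degree one over a field of characteristic
zero. We prove that its rational points are Zariski dense as soon as one of
them is a nonzero torsion point of a smooth anticanonical curve and does not
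lie on six exceptional curves. This was known for points of order three. The
condition on exceptional curves is not needed if the order is at least seven.
It follows that every such surface has a dense set of points over an extension
of degree at most three. A variant of the method shows that a del Pezzo
surface of degree two with five rational points is unirational, and that two
points suffice if the branch quartic has no involution.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $\pi\colon Y\to\PP^1$ be a fibration of a surface in curves of genus one,
defined over a field $k$ of characteristic zero. An irreducible curve
$F\subset Y$ that dominates the base is called a \emph{multisection}. It is a
\emph{torsion} multisection if any two of its points on a general fiber differ
by an element of finite order in the Jacobian of that fiber. If $F$ is
isomorphic to $\PP^1_k$ and is not torsion, then the group law produces from
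it infinitely many rational curves, and $Y(k)$ is Zariski dense. We take this
method from Bogomolov and Tschinkel \cite{BT}.

One would like to apply it to del Pezzo surfaces. Such a surface is expected
to have a dense set of rational points once it has one, and it is a
long-standing question whether it is then unirational. In degree one there is
always a rational point, the base point of the anticanonical pencil. But its
blowup is a section of the resulting elliptic fibration, and so generates
nothing.

The state of the problem is as follows. In degree at least three, a rational
point implies unirationality, by work of Segre, Manin and Koll\'ar
\cite{manin,kollar}. In degree two the same holds for a point off the
ramification curve, by Salgado, Testa and V\'arilly-Alvarado \cite{STV} and
Gao \cite{gao}. Points on that curve are the subject of the recent preprint
\cite{ram}. In degree one, Koll\'ar and Mella \cite{KM} proved unirationality
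in the presence of a conic bundle, and Cheltsov, Loginov, Orlov and Prokhorov
\cite{CLOP} found unirational examples of Picard rank one. Density is known
for various special families; see \cite{DW} and its references.

Two works are closest to ours. Salgado and van Luijk \cite{SvL} proved density
for a surface of degree one that has a nodal anticanonical curve over $k$, or
a rational point that has order three on its anticanonical curve and does not
lie on six exceptional curves. Bulthuis and van Luijk \cite{bult} attached a
second genus one pencil to a torsion point. To deduce density from it, they
need a member of that pencil of positive rank.

We show here that no rank hypothesis is needed. The second pencil is a Halphen
pencil, and the exceptional curve over its base point is a rational
multisection. Our main task is to find out when this multisection can be
torsion. That is a question about monodromy, and the answer leaves only a few
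configurations. In degree two a Halphen pencil with two base points plays the
same part. We do not settle the general problem in either degree; the remaining
cases are listed at the end of Section \ref{sect:results}.

\smallskip
{\it Plan of the paper.} Section \ref{sect:results} contains the statements
and Section \ref{sect:review} the facts on genus one fibrations that we need.
In Section \ref{sect:halphen} we construct the pencil and reduce the results
in degree one to a geometric theorem, which is proved in Section
\ref{sect:torsion}. Section \ref{sect:two} treats degree two and is
independent of the three sections before it.

\smallskip
{\it Conventions.} The field $k$ has characteristic zero. Del Pezzo surfaces
are smooth, and their exceptional curves and automorphisms are taken over
$\bar k$. A \emph{$k$-rational curve} is the image of a nonconstant
$k$-morphism from $\PP^1$. Density refers to the Zariski topology, and
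unirational means unirational over $k$.

\section{Statement of the results}\label{sect:results}

\subsection*{Surfaces of degree one}
Let $S$ be a del Pezzo surface of degree one over $k$ and let $O$ be the base
point of $|-K_S|$. A point $Q\ne O$ lies on a unique anticanonical curve $E$.
We call $Q$ a \emph{torsion point of order $m$} if $E$ is smooth and $Q$ has
order $m$ on the elliptic curve $(E,O)$. Thus $m\ge2$.

\begin{definition}
A torsion point $Q\in E$ of order $m$ is \emph{special} if it satisfies all of
the following conditions:
\begin{enumerate}
\item[(i)] $m\le 6$;
\item[(ii)] $Q$ lies on at least six exceptional curves;
\item[(iii)] $m=3$, or $S$ has an automorphism of order $m$ that fixes $E$
pointwise.
\end{enumerate}
\end{definition}

By (ii), there are only finitely many special points.

\begin{theorem}\label{thm:one}
If $S$ has a rational torsion point that is not special, then $S$ contains
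infinitely many $k$-rational curves. In particular, $S(k)$ is dense.
\end{theorem}

Nothing is assumed about the Picard group of $S$ or about the ranks of its
anticanonical curves. If the Bertini involution is the only nontrivial
automorphism of $S$, then by (iii) the theorem applies to every rational
torsion point of order $\ne3$.

\begin{corollary}\label{cor:cubic}
For every del Pezzo surface $S$ of degree one over $k$ there is an extension
$L/k$ of degree at most three for which $S(L)$ is dense.
\end{corollary}

\begin{corollary}\label{cor:finite}
If $S(k)$ is finite, then all its elements other than $O$ are special torsion
points.
\end{corollary}

\begin{corollary}\label{cor:hilbert}
If in Theorem \ref{thm:one} the field $k$ is a number field, then $S$ has the
Hilbert property: $S(k)$ is not thin.
\end{corollary}

\begin{remark}
The curves can be written down. For example, on $y^2=x^3+ax+bt^5+ct^6$ with
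$ab\ne0$, the point $x=y=t=0$ has order two, and it gives rise to the curve
\[
t=\frac{-a^3b}{\mu^6+a^3c},\qquad x=\frac{\mu^2t^2}{a},\qquad y=\mu t .
\]
\end{remark}

\subsection*{Surfaces of degree two}
A del Pezzo surface $X$ of degree two is a double cover of $\PP^2$ branched
along a smooth quartic $B$. We identify $B$ with the ramification curve.

\begin{theorem}\label{thm:two}
Suppose that $X$ has at least two rational points and is not unirational. Then
$B$ has an involution whose four fixed points include all of $X(k)$. Hence $X$
is unirational if it has five rational points, or if it has two and $B$ has no
involution.
\end{theorem}

The points may be of any kind; for instance, they may all be hyperflexes of
$B$. The proof does not use \cite{ram}, and we claim no priority for the cases
that are covered there.

\subsection*{What is left open}
In degree one our results do not decide density when all rational torsion
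points are special, and in particular when there are none. In degree two we do
not decide unirationality for surfaces with exactly one rational point, nor
for the surfaces with an involution that appear in Theorem \ref{thm:two}.

\section{Genus one fibrations}\label{sect:review}

Here is the form in which we use the method of \cite{BT}.

\begin{lemma}\label{lemma:dense}
Let $Y\to\PP^1$ be a genus one fibration of a smooth projective surface over
$k$. If it has a multisection $F\cong\PP^1_k$ that is not torsion, then $Y$
contains infinitely many $k$-rational curves.
\end{lemma}

\begin{proof}
On the generic fiber $Y_\eta$, the curve $F$ defines a divisor $H$, of degree
$m$ say, and a tautological point $P\in Y_\eta(k(F))$. The class
$\xi=[mP-H]$ is a $k(F)$-point of the Jacobian. If $N\xi=0$ with $N>0$, then
$Nm$ kills the difference of any two points of $F$ on a general fiber. So
$\xi$ has infinite order, and the points $P+j\xi\in Y_\eta(k(F))$, $j\in\ZZ$,
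are distinct. They therefore lie over infinitely many closed points of
$Y_\eta$. Each of them extends to a nonconstant $k$-morphism $F\to Y$.
\end{proof}

Now let $\pi\colon Y\to\PP^1$ be a relatively minimal genus one fibration over
$\CC$, with Jacobian fibration $J$. Translation by a section of $J$ is an
automorphism of $Y$. We shall use the following facts. The first three belong
to Kodaira's theory \cite[Chapters III and V]{BHPV}, and the last follows from
Shioda's height formula \cite{shioda}.

\begin{enumerate}
\item[(F1)] Over a small disc around a nonmultiple fiber, $Y$ is isomorphic to
$J$. The smooth locus of $J$ is a family of complex Lie groups acting on $Y$,
and multiplication by $N>0$ is a local isomorphism of it. At a fiber of type
$\I_n$ with $n\ge1$, the torsion points defined by the vanishing cycle
specialize to the identity component.

\item[(F2)] The monodromy on $H_1$ around a nonmultiple fiber has trace $2$
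for type $\I_n$, $1$ for II and II$^*$, $0$ for III and III$^*$, $-1$ for IV
and IV$^*$, and $-2$ for $\I_n^*$.

\item[(F3)] Let $mE$ be a fiber with $E$ smooth, lying over the center of a
small disc $\Delta$. Extract an $m$th root of the parameter of $\Delta$ and
normalize. The result is a smooth genus one fibration, and it is an unramified
cyclic cover of $\pi^{-1}\Delta$ of degree $m$. The covering group acts on its
central fiber by translations. The corresponding fiber of $J$ is smooth.

\item[(F4)] A nonzero torsion section $c$ of $J$ satisfies
\[
\sum_v \operatorname{contr}_v(c)=2\chi(\Ocal_J)=e(J)/6 .
\]
Here $\operatorname{contr}_v(c)=0$ if $c$ meets the identity component of the
fiber over $v$. If that fiber is reduced and has $n$ components, then its
component group is $\ZZ/n$, and the component numbered $i$ contributes
$i(n-i)/n$.
\end{enumerate}

\section{The Halphen pencil of a torsion point}\label{sect:halphen}

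Let $Q\in S(k)$ be a torsion point of order $m$ on $E$. Let $Y\to S$ be the
blowup of $Q$ and let $F\cong\PP^1_k$ be its exceptional curve. We also write
$E$ for the strict transform of $E$. It is an anticanonical curve of $Y$ and
meets $F$ transversally in one point. Part (i) of the next lemma is classical;
in this setting the pencil appears in \cite{bult}.

\begin{lemma}\label{lemma:pencil}
\begin{enumerate}
\item[(i)] The system $|mE|$ defines a relatively minimal genus one fibration
$\pi\colon Y\to\PP^1$ over $k$. Its only multiple fiber is
$mE=:\pi^*(\infty)$.
\item[(ii)] The map $F\to\PP^1$ has degree $m$ and is totally ramified over
$\infty$.
\item[(iii)] Every component of a geometric fiber meets $F$. So a fiber has at
most $m$ components. If it has exactly $m$, then they map to $m$ exceptional
curves of $S$ through $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normal bundle of $E$ in $Y$ is $L=\Ocal_E(O-Q)$, which has order $m$. So
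$L^j$ has no cohomology for $0<j<m$. From $H^1(\Ocal_Y)=0$ and the sequences
\[
0\to\Ocal_Y((j-1)E)\to\Ocal_Y(jE)\to L^j\to0
\]
we find that $h^0(mE)=2$ and that some section of $\Ocal_Y(mE)$ vanishes
nowhere on $E$. Thus $|mE|$ is a pencil without base points. Its members are
connected, because the pencil is complete and $Y$ is geometrically rational.
As $K_Y$ has degree zero on every fiber component, the fibration has genus one
and is relatively minimal. In the canonical bundle formula the terms
$-\pi^*(\infty)+(m-1)E$ already add up to $K_Y$, so there is no other multiple
fiber. This proves (i), and (ii) is clear.

Let $\Theta$ be a fiber component and $\bar\Theta$ its image in $S$. From
$K_Y\cdot\Theta=0$ we get $F\cdot\Theta=-K_S\cdot\bar\Theta>0$. If a fiber has
$m$ components, then each of them is a $(-2)$-curve with $F\cdot\Theta=1$, and
so $\bar\Theta$ is a $(-1)$-curve through $Q$.
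\end{proof}

\begin{theorem}\label{thm:torsion}
If $F$ is a torsion multisection of $\pi$, then $Q$ is special.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{thm:torsion} implies Theorem
\ref{thm:one} and its corollaries]
Theorem \ref{thm:one} follows from Lemma \ref{lemma:dense}.

For Corollary \ref{cor:cubic}, choose a smooth anticanonical curve over $k$
that contains no special point. It has a point of order two over an extension
of degree at most three.

For Corollary \ref{cor:finite}, let $Q\ne O$ be a rational point. The
anticanonical curve through $Q$ is defined over $k$ and geometrically
integral, and $O$ is a smooth point of it. If it is singular, it is a
$k$-rational curve. If it is smooth and $Q$ has infinite order, it also has
infinitely many rational points. So $Q$ is a torsion point, and it is special
by Theorem \ref{thm:one}.

For Corollary \ref{cor:hilbert} we use a theorem of Demeio \cite{demeio}. Let
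$W$ be a smooth projective surface over a number field, with a dense set of
rational points and two distinct genus one fibrations over $\PP^1$. Let $Z$ be
the union of the curves that are contracted by both. The theorem says that $W$
has the Hilbert property if $W-Z$ is geometrically simply connected. Take for
$W$ the blowup of $S$ at $O$ and $Q$, with the anticanonical fibration and the
one defined by $\pi$. Then $Z$ is the strict transform of $E$, and $W-Z$
contains $S-E$ as a dense open subset. The latter is simply connected: over
$\CC$ it is diffeomorphic to the Milnor fiber of the isolated hypersurface
singularity given by the weighted cone over $E$. Hence so is $W-Z$.
\end{proof}

\section{Torsion multisections and their monodromy}\label{sect:torsion}

In this section we prove Theorem \ref{thm:torsion}. It is a geometric
statement, so we may take $k=\CC$. \emph{We assume throughout that $F$ is a
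torsion multisection.} Let $U\subset\PP^1-\{\infty\}$ be the open set over
which $\pi$ is smooth and $F$ is unramified. For $u\in U$ the fiber $F_u$
consists of $m$ points, and their differences are killed by an integer $N$
that does not depend on $u$. By (F1) and (F3) we have $e(J)=e(Y)=12$.

\begin{lemma}\label{lemma:transversal}
The map $F\to\PP^1$ is unramified at every point of $F$ at which $\pi$ is
smooth.
\end{lemma}

\begin{proof}
Suppose that it ramifies at such a point $p$. Then there are pairs of distinct
points of $F$, each pair in one fiber, that converge to $p$. Their differences
are nonzero $N$-torsion points of $J$ converging to a point of the zero
section. This is impossible, since multiplication by $N$ is a local
isomorphism.
\end{proof}

\subsection*{The monodromy group}
Let $G$ be the monodromy group of $F\to\PP^1$.

\begin{lemma}\label{lemma:coset}
For $u\in U$, the set $F_u$ is an orbit of a cyclic subgroup $C_u\subset J_u$
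of order $m$. If we use this to identify $F_u$ with $\ZZ/m$, then $G$ consists
of affine maps $i\mapsto ai+b$, and a loop around $\infty$ generates the group
$T$ of all translations.
\end{lemma}

\begin{proof}
Pass to the cover of a neighborhood of $E$ described in (F3). Near $E$ the
curve $F$ is a disc transversal to $E$. Its preimage therefore consists of $m$
disjoint sections $s_0,\dots,s_{m-1}$, which the covering group permutes
cyclically. That group acts on the central fiber by translations. So the
elements $s_i(0)-s_0(0)$ form a cyclic group of order $m$.

The sections $s_i-s_0$ are killed by $N$, and the $N$-torsion of a smooth
family over a disc is a constant group. Hence these sections themselves form a
cyclic group of order $m$, and a loop around $\infty$ permutes the $s_i$ as
translation by a generator.

This proves the first assertion for $u$ near $\infty$. It then holds on all of
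$U$, because the differences of the points of $F_u$ vary continuously in the
local system $J[N]$. Monodromy respects the action of $C_u$ on $F_u$, and so it
is affine.
\end{proof}

The next step is in the spirit of Ritt's characterization of the power maps
and the Chebyshev polynomials.

\begin{lemma}\label{lemma:dihedral}
Either $G=T$, or $m\ge3$ and $G$ is the dihedral group of all maps
$i\mapsto\pm i+b$. In the second case $F\to\PP^1$ has exactly two branch
points $u_1,u_2$ besides $\infty$, and their local monodromies are reflections
that generate $G$.
\end{lemma}

\begin{proof}
Let $\hat F\to\PP^1$ be the Galois closure and put
$A=G/T\subset(\ZZ/m)^\times$. Since $T$ is normal, it is the stabilizer of
every point of $\hat F$ over $\infty$, and $A$ permutes these points simply
transitively. A generator $\tau$ of $T$ acts on the tangent lines at these
points by the distinct scalars $\zeta^a$, $a\in A$, where $\zeta$ is a
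primitive $m$th root of unity.

Let $z$ be a coordinate on $F$ with its pole over $\infty$. As a function on
$\hat F$, it has a simple pole at each point over $\infty$ and no other poles.
Decompose it into eigenfunctions of $\tau$. These have at most simple poles,
all over $\infty$, and at least one of them has a pole. The eigenvalue of such
a function determines the action of $\tau$ on the tangent line at any of its
poles. So it has exactly one pole, and $\hat F\cong\PP^1$.

A nontrivial automorphism of $\PP^1$ of finite order has two fixed points, and
its multipliers there are inverse to each other. Hence $A\subset\{\pm1\}$. The
last assertion is the familiar description of the quotient of $\PP^1$ by a
dihedral group.
\end{proof}

\subsection*{The cyclic case}

\begin{lemma}\label{lemma:cyclic}
If $G=T$, then $Q$ is special.
\end{lemma}

\begin{proof}
The local system $(C_u)_u$ is now constant. A generator defines a section $c$
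of $J$ of order $m$. Translation by $c$ preserves $F$, and so it descends to
an automorphism $\sigma$ of $S$ of order $m$. On the central fiber of the
cover (F3) it agrees with a covering transformation. Hence $\sigma$ fixes $E$
pointwise, which is condition (iii).

The anticanonical ring of $S$ is $\CC[t,w,x,y]/(\Phi)$, with generators of
degrees $1,1,2,3$ and $\Phi$ of degree $6$. We may assume that $E$ is given by
$t=0$. After twisting the action of $\sigma$ by the grading, we may also
assume that it is trivial modulo $t$. We can then choose $w,x,y$ invariant,
and $t$ is multiplied by a primitive $m$th root of unity. The form $\Phi$ is
nonzero modulo $t$ and hence invariant. It involves $t$, because $S$ is not a
cone. So $m\le6$, which is condition (i).

It remains to find six exceptional curves through $Q$. By Lemma
\ref{lemma:pencil}(iii), every fiber has at most $m$ components, and it is
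enough to count the fibers that have exactly $m$. By (F4), the contributions
of any nonzero multiple of $c$ add up to $2$.
\begin{enumerate}
\item[$m=2$:] Only fibers with two components contribute for $c$, each at most
$1/2$. So there are at least four, and they give eight curves.
\item[$m=3$:] Only fibers with three components contribute for $c$, each at
most $2/3$. We get at least nine curves.
\item[$m=4$:] Only fibers of type $\I_4$ contribute for $2c$, each at most
$1$. We get at least eight curves.
\item[$m=5$:] Only fibers of type $\I_5$ contribute for $c$, each at most
$6/5$. We get at least ten curves.
\item[$m=6$:] Suppose that no fiber has six components. Then $2c$ requires
three fibers with three components. These use up rank $6$ of the root lattice
of the fibers, whose rank is at most $8$. So the only fibers that can
contribute for $3c$ are at most two fibers with two components. They
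contribute at most $1$ in total, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\subsection*{The dihedral case}

\begin{lemma}\label{lemma:dih}
If $G\ne T$, then $m=3$ and $Q$ lies on six exceptional curves. In particular,
$Q$ is special.
\end{lemma}

\begin{proof}
Let $M$ be the monodromy on $H_1$ around $u_1$ or $u_2$. It acts as $-1$ on
the cyclic group $C_u$ of order $m\ge3$. So $m$ divides
$\det(M+1)=2+\operatorname{tr}M$. By (F2) there are three possibilities for
the fiber: it has type $\I_n^*$; or it has type $\I_n$ and $m=4$; or it has
type II or II$^*$ and $m=3$.

Suppose that it has type $\I_n^*$. It has four disjoint components of
multiplicity one, and each of them meets $F$ by Lemma \ref{lemma:pencil}(iii).
The ramification indices of $F$ along this fiber are at most two. So such an
intersection point does not lie on a multiple component, and $\pi$ is smooth
there. By Lemma \ref{lemma:transversal} we get four unramified points of $F$
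in the fiber. But a reflection $i\mapsto b-i$ of $\ZZ/m$ has at most two fixed
points. Hence this type does not occur.

Suppose that $m=4$. The two reflections generate $G$, so one of them has no
fixed point in $\ZZ/4$. The corresponding fiber has type $\I_n$ with $n\ge1$,
and it meets $F$ in two ramification points $p$ and $p'$. These are nodes of
the fiber, by Lemma \ref{lemma:transversal}. If $c$ generates $C_u$, then $2c$
is invariant under monodromy, and translation by $2c$ is an automorphism of
$Y$ that preserves $F$. It exchanges the two orbits of the reflection, and
therefore it exchanges $p$ and $p'$. On the other hand $2c=c-Mc$ comes from
the vanishing cycle. By (F1) it specializes to the identity component, which
is a connected group and so fixes every node. This is a contradiction.

So $m=3$. Both fibers have type II, since a fiber has at most three
components. Pull back $J$ to the double cover of $\PP^1$ branched at $u_1$ and
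$u_2$. The two fibers of type II become fibers of type IV, so the relatively
minimal model has Euler number $2\cdot8+2\cdot4=24$. The local system
$(C_u)_u$ becomes constant and provides a section of order three. By (F4), its
contributions add up to $4$. Only fibers with three components contribute,
each at most $2/3$, so there are at least six of these. At least four of them
lie away from the branch points, and they come from at least two fibers of
$\pi$. Lemma \ref{lemma:pencil}(iii) now gives six exceptional curves through
$Q$.
\end{proof}

Lemmas \ref{lemma:cyclic} and \ref{lemma:dih} together prove Theorem
\ref{thm:torsion}.

\section{The degree two case}\label{sect:two}

We rely on two known results about a del Pezzo surface $X$ of degree two over
$k$. First, $X$ is unirational if it contains a $k$-rational curve
\cite[Theorem 3.2]{STV}. Second, it is unirational if it has a rational point
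off $B$. This is \cite[Corollary 3.3]{STV} when the point does not lie on four
exceptional curves, and \cite[Theorem 1]{gao} when it does.

\emph{In this section we assume that $X$ is not unirational.} So
$X(k)=B(k)$, and $X$ contains no $k$-rational curve. We write $X$ as
$w^2=\Psi$, with $\Psi$ a quartic form.

The pencils that we use are preimages of pencils of conics, and for these the
first step of Lemma \ref{lemma:dense} is Fermat's method of completing the
square. Let $D(\tau)=\sum_{i=0}^4D_i\tau^i$ have coefficients in a field
$K\supset k$, with $D_4=\mu^2$ for some $\mu\in K^\times$. Then
$D=(\mu\tau^2+p\tau+q)^2+r_1\tau+r_0$, where $p,q\in K$ and
\begin{equation}\label{eq:fermat}
r_1=\frac{8D_4^2D_1-4D_4D_3D_2+D_3^3}{8D_4^2},\qquad
r_0=D_0-\frac{1}{4D_4}\Big(D_2-\frac{D_3^2}{4D_4}\Big)^2 .
\end{equation}
If $r_1\ne0$, then $D(-r_0/r_1)$ is a square in $K$.

\begin{lemma}\label{lemma:tangent}
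The tangent line to $B$ at a rational point contains no other rational point
of $B$.
\end{lemma}

\begin{proof}
Suppose that a line cuts out $2P+P'+P''$ on $B$, with $P\ne P'$ rational. If
$P''\ne P'$, then the preimage of the line in $X$ is birational to a double
cover of the line branched at $P'$ and $P''$. This is a smooth conic with a
rational point, a contradiction.

So the line is tangent at both $P$ and $P'$. Take it as the line at infinity,
with $P$ and $P'$ in the directions of the two coordinate axes. In affine
coordinates, $\Psi$ is then the sum of $\varepsilon x^2\tau^2$, with
$\varepsilon\ne0$, and a cubic polynomial. Both $x^3$ and $\tau^3$ occur in
the latter, since $B$ is smooth. After a scaling and a translation we have
\[
\Psi=x^3+(\varepsilon\tau^2+b)x^2+(f_1\tau+f_0)x
      +c_3\tau^3+c_2\tau^2+c_1\tau+c_0,\qquad c_3\ne0 .
\]
The substitution $x=\lambda-\varepsilon\tau^2$ turns this into a quartic in
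$\tau$ with
\[
D_4=\varepsilon^2(\lambda+b),\qquad D_3=c_3-\varepsilon f_1,\qquad
D_1=c_1+f_1\lambda .
\]
Suppose that $r_1=0$ in $k(\lambda)$. Evaluating its numerator at $\lambda=-b$
gives $D_3=0$, and then $D_1=0$. So $f_1=c_3=0$, which is false.

Hence $r_1\ne0$. Solve $D_4=\mu^2$ for $\lambda$. Then \eqref{eq:fermat}
yields a $k(\mu)$-point of $X$ at which $x+\varepsilon\tau^2=\lambda$ is not
constant. This is a $k$-rational curve, again a contradiction.
\end{proof}

\begin{lemma}\label{lemma:involution}
Any two distinct rational points $P,P'$ of $B$ are fixed by a common
involution of $B$, which has exactly four fixed points.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:tangent}, the line $PP'$ and the tangents at $P$ and $P'$
form a triangle. Take $PP'$ as the line at infinity, and let the two tangents
be $v=0$ and $u=0$ respectively. Then $\Psi=\sum c_{ij}u^iv^j$, with
\[
c_{40}=c_{30}=c_{04}=c_{03}=0,\qquad c_{31}c_{13}\ne0 .
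\]
The part of degree four is $uv(c_{31}u^2+c_{22}uv+c_{13}v^2)$. A double root
of the last factor would be a rational point of $B$ whose tangent contains
$P$. So $c_{22}^2\ne4c_{31}c_{13}$.

On the conic $uv=\lambda$ we have $(\tau w)^2=D(\tau)$, where $\tau=u$ and
$D(\tau)=\tau^2\Psi(\tau,\lambda/\tau)$. The coefficients are
\begin{gather*}
D_4=c_{20}+c_{31}\lambda,\qquad D_3=c_{10}+c_{21}\lambda,\qquad
D_2=c_{00}+c_{11}\lambda+c_{22}\lambda^2,\\
D_1=c_{01}\lambda+c_{12}\lambda^2,\qquad
D_0=c_{02}\lambda^2+c_{13}\lambda^3 .
\end{gather*}
At $\lambda=\infty$ the leading term of $r_0$ is
$(c_{13}-c_{22}^2/4c_{31})\lambda^3$, so $r_0\ne0$. Suppose that also
$r_1\ne0$, and solve $D_4=\mu^2$ for $\lambda$. Then $u=-r_0/r_1$ and
$v=\lambda/u$ define a $k(\mu)$-point of $X$ at which $uv$ is not constant.
This is excluded, and so $r_1=0$.

It follows from \eqref{eq:fermat} that the linear polynomial $D_4$ divides
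$D_3^3$. So $D_3=\kappa D_4$ for some $\kappa\in k$, and
\[
8D_1-4\kappa D_2+\kappa^3D_4=0 .
\]
If $\kappa\ne0$, then putting $\lambda=0$ gives $c_{10}=\kappa c_{20}$ and
$c_{00}=\kappa^2c_{20}/4$. This means that $\Psi(u,0)=c_{20}(u+\kappa/2)^2$.
The tangent at $P$ then contains the rational point $(-\kappa/2,0)$ of $B$,
contrary to Lemma \ref{lemma:tangent}.

Hence $\kappa=0$ and $D_3=D_1=0$. So all monomials of $\Psi$ have even degree,
and $(u,v)\mapsto(-u,-v)$ preserves $B$. The origin is not on $B$, since it
would be a singular point. The fixed points on $B$ are therefore its four
points at infinity, and these include $P$ and $P'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Fix $P\in X(k)=B(k)$. In characteristic zero the stabilizer of $P$ in
$\operatorname{Aut}(B)$ is cyclic, so it contains at most one involution. The
involution given by Lemma \ref{lemma:involution} for a pair $(P,P')$ is
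therefore independent of $P'$, and it fixes every rational point.
\end{proof}

\end{document}
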